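# Monotone summation over disjoint sets by prefix sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaski, Koivisto and Korhonen proved that $(p,q)$-disjoint summation over a commutative semigroup has efficiently constructible circuits of size $O((n^p+n^q)\log n)$, uniformly in $p$ and $q$. Sergeev later removed the logarithm. We give a one-page proof, also without the logarithm. We fix how the two sets interleave and sum out one variable at a time. By the pigeonhole principle, some variable can always be summed out by ordinary prefix sums. The same argument gives size $O(n^p+n^q)$ for the more general intersection summation problem.

## 1. Introduction

Let $(S,+)$ be a commutative semigroup, let $[n]=\{1,\dots,n\}$ with $n\ge2$, and let $p+q\le n$. In *$(p,q)$-disjoint summation* we are given a value $f(X)\in S$ for each $p$-subset $X$ of $[n]$. We must compute

$$
e(Y)=\sum_{X:\,X\cap Y=\emptyset} f(X)
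$$

for every $q$-subset $Y$ of $[n]$, using a circuit of two-input addition gates. Subtraction is not available, and addition need not be idempotent.

### Previous results

Valiant [1] showed that $O(n)$ gates suffice for $p=q=1$.

The main theorem of Kaski, Koivisto and Korhonen [2] gives a circuit of size $O((n^p+n^q)\log n)$, constructible in time $O((p^2+q^2)(n^p+n^q)\log^3 n)$. The implied constants do not depend on $p$ and $q$. Their proof projects the input sets to each level of a binary tree, restricts the output sets to the spans of these projections, and counts the resulting pairs level by level.

Sergeev [3] improved the size to

$$
(\alpha^p-1)\binom nq+\alpha^q\binom np,\qquad \alpha=\frac{3+\sqrt5}{2},
$$

which is $O(n^p+n^q)$. This is the best previous bound we know. His proof converts a circuit for $n-1$ points into one for $n$ points and repairs the outputs with further recursive circuits. It has three cases, comprising ten steps, and ends by solving a recurrence with $p+q+1$ recursive terms. The four authors also published a joint journal version [4]; our comparisons refer to the texts [2, 3].

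### What is new

We give a new and simpler proof of the following statement, which contains the main theorem of [2] in full.

**Theorem 1.** *Let $k=\max(p,q)$. There is a circuit with at most $54\,n^k$ addition gates that solves $(p,q)$-disjoint summation over every commutative semigroup. For $k\ge1$ it can be constructed in time $O(k^2n^k\log^2 n)$, with an absolute implied constant.*

The proof has one lemma and uses no outside results. It needs no tree and no induction on $n$. The gate count is just the number of passes times the size of a table.

The same lemma removes the logarithm from the *intersection summation* bound of [2], which [3] does not treat (Section 4). For disjoint summation itself, the removal of the logarithm is due to Sergeev. His explicit bound is also sharper than ours when $p=q$ is large.

### The idea

For $p=q=1$ there is a folklore solution, a prefix sum plus a suffix sum:

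$$
e(y)=\sum_{x<y}f(x)+\sum_{x>y}f(x).
$$

In general we likewise split the sum according to how $X$ and $Y$ interleave. For example, when $p=q=2$ the interleaving $y_1<x_1<y_2<x_2$ contributes

$$
\sum_{x_1:\ y_1<x_1<y_2}\ \ \sum_{x_2:\ x_2>y_2} f(x_1,x_2).
$$

Summing over $x_1$ first would create a table in three variables, which is too large. Summing over $x_2$ first is a suffix sum, and creates a table indexed by the pairs $x_1<y_2$. In that table, the sum over $x_1$ is again a suffix sum.

Splitting a sum by order type and eliminating variables one at a time are standard techniques. See [5] for variable elimination, and [6, 7] for its combination with range-sum data structures. Our observation is that here one can always choose the order of elimination so that the tables stay $k$-dimensional and every range sum is a prefix or suffix sum.

## 2. The size bound

Adjoin a formal identity $0$ to $S$ as the value of empty sums. It is removed in Section 3. Put $B=n^k/k!$. Since $k\le n$, we have $\binom nj\le n^j/j!\le B$ for all $j\le k$.

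For a finite set $P$ of integers, a *$P$-table* assigns a value to each tuple $z_P=(z_i)_{i\in P}$ of elements of $[n]$ that is strictly increasing in $i$. These tuples are just the $|P|$-subsets of $[n]$, so the table has at most $B$ entries when $|P|\le k$.

Given a $P$-table $f$ and another index set $Q$, which may overlap $P$, define the $Q$-table

$$
(T_{P,Q}f)(z_Q)=\sum_{z_{P\setminus Q}} f(z_P). \tag{1}
$$

The sum is over all values in $[n]$ of the coordinates $z_{P\setminus Q}$ that make the whole tuple $z_{P\cup Q}$ strictly increasing.

**Lemma.** *If $|P|,|Q|\le k$, then $T_{P,Q}f$ can be computed from $f$ with at most $|P\setminus Q|\cdot B$ additions.*

*Proof.* We use induction on $r=|P\setminus Q|$. If $r=0$, each sum (1) has a single term. Let $r\ge1$, and renumber the indices in order so that $P\cup Q=[m]$.

*Pad.* We may add an index of $Q\setminus P$ to $P$ and let $f$ ignore the new coordinate. This changes neither (1) nor $r$, and costs no additions. Doing so while $|P|<|Q|$, we may assume that $|Q\setminus P|\le r$.

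*Choose a variable.* The $r$ indices in $P\setminus Q$ have at least $r+1$ distinct neighbours in $\mathbb Z$, namely their successors and the predecessor of the smallest one. Hence some $i\in P\setminus Q$ has a neighbour outside $Q\setminus P$. Reversing the orders of both $[m]$ and $[n]$ if necessary, we may assume that this neighbour is $i-1$. Thus

$$
i-1\in P\quad\text{or}\quad i=1. \tag{2}
$$

*Sum it out.* Set $z_0=0$ and $z_{m+1}=n+1$. Obtain $P'$ from $P$ by deleting $i$ and, if $i+1\in Q\setminus P$, inserting $i+1$. By (2),

$$
f'(z_{P'})=\sum_{z_i:\ z_{i-1}<z_i<z_{i+1}} f(z_P) \tag{3}
$$

depends only on $z_{P'}$, so it defines a $P'$-table. Summing over $z_i$ first in (1) gives $T_{P,Q}f=T_{P',Q}f'$. Moreover, $|P'|\le|P|\le k$ and $|P'\setminus Q|=r-1$. By induction, it remains to compute $f'$ with at most $B$ additions.

Split $f$ into *rows* by fixing all coordinates except $z_i$. By (2), each row begins at $z_i=z_{i-1}+1$. So each value (3) is the sum of a prefix of a row, possibly the empty prefix. Computing all prefix sums of all rows takes at most one addition per entry of $f$, hence at most $B$ additions. ∎

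**Proof of the size bound in Theorem 1.** List the elements of a disjoint pair $X,Y$ together as $z_1<\dots<z_{p+q}$. This determines a unique partition $[p+q]=P\sqcup Q$ with $X=z_P$ and $Y=z_Q$. Viewing $f$ as a $P$-table for each such partition, we get

$$
e=\sum_{P\sqcup Q=[p+q],\ |P|=p} T_{P,Q}f. \tag{4}
$$

There are $\binom{p+q}{p}\le4^k$ terms. By the lemma, each takes at most $pB$ additions to compute, and adding it to the total takes at most $B$ more. The number of additions is therefore at most

$$
4^k(k+1)B=\frac{4^k(k+1)}{k!}\,n^k\le54\,n^k.
$$

For the last step, note that increasing $k$ by one multiplies the coefficient by $4(k+2)/(k+1)^2$. So the coefficient is largest at $k=4$, where it equals $160/3$. ∎

## 3. Constructing the circuit

Run the computation above with gate names in place of values. Copying an entry copies a name, and adding two names prints a new gate. When an operand is the symbol $0$, return the other operand and print nothing.

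The printed circuit uses only the inputs and the operation of $S$. No output is the symbol $0$, because $p+q\le n$ makes every sum $e(Y)$ nonempty. So $S$ need not have an identity.

Each elimination step writes at most three tables: the padded table, its prefix sums, and $f'$. Renumbering the indices does not change a table, and reversing the orders just means taking suffix sums. In total we write $O(4^k(k+1)B)=O(n^k)$ entries, each using $O(1)$ table accesses.

Store each table in a balanced search tree. Tuples and gate names have $O(k\log n)$ bits, so an access makes $O(k\log n)$ comparisons and takes time $O(k^2\log^2n)$. This bound also covers stepping to the next tuple and choosing the index $i$. The total time is $O(k^2n^k\log^2n)$, which completes the proof of Theorem 1. ∎

## 4. Intersection summation

The circuit of [2] also solves a more general problem, *$(p,q)$-intersection summation*, with $O((n^p+n^q)\log n)$ gates. The input is a value $g(I,X)$ for each $I\subseteq X\subseteq[n]$ with $|X|\le p$ and $|I|\le q$. The outputs are

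$$
h(Y)=\sum_{|X|\le p}g(X\cap Y,X)\qquad\text{for all } Y\subseteq[n] \text{ with } |Y|\le q.
$$

Since our lemma allows $P$ and $Q$ to overlap, it applies unchanged.

**Theorem 2.** *Let $1\le k=\max(p,q)\le n$. Over every commutative semigroup, $(p,q)$-intersection summation has a circuit of size $O(n^k)$, constructible in time $O(k^2n^k\log^2n)$. The implied constants are absolute.*

*Proof.* List $X\cup Y$ as $z_1<\dots<z_m$, and write $X=z_P$ and $Y=z_Q$. Then $P\cup Q=[m]$ and $X\cap Y=z_{P\cap Q}$. The pairs $(X,Y)$ with a given pattern $(P,Q)$ contribute $T_{P,Q}f$ to the outputs with $|Y|=|Q|$, where

$$
f(z_P)=g(z_{P\cap Q},z_P).
$$

Since $P,Q\subseteq[2k]$, there are at most $16^k$ patterns. By the lemma, $16^k(k+1)\,n^k/k!=O(n^k)$ additions suffice. The number of inputs is at most $\sum_{j\le p}2^j\binom nj\le n^p\sum_{j\ge0}2^j/j!=O(n^p)$. Every output contains the term $X=\emptyset$ and so is a nonempty sum. The construction of Section 3 therefore applies as before. ∎
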